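\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,a4wide,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newenvironment{proofof}[1]{\smallskip\noindent\textbf{Proof of #1.} }{\hfill$\square$\par\medskip}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1:}}
\newcommand{\pclaim}[1]{\smallskip\noindent\textbf{Proof of Claim #1.}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\no}[1]{\left\|#1\right\|}
\newcommand{\sca}[2]{\langle #1,#2\rangle_h}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\textbf{(v)}}
\newcommand{\vo}{$\mathbf{(v_0)}$}
\newcommand{\VV}{\textbf{(V)}}
\DeclareMathOperator{\spt}{spt}

\begin{document}

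\title{Hyperbolic Predators and Parabolic Prey\\ with Integrable Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the predator--prey system of Colombo and Rossi, a nonlocal balance law is coupled with a heat equation through Lotka--Volterra terms. We prove that, in every space dimension, this system generates a continuous semigroup on the whole positive cone of $L^1\times L^1$ and that its distributional solutions are unique. No $L^\infty$ or $BV$ bound on the data is needed. The theorem applies to the model velocity of Colombo and Rossi, under a weaker condition on the kernel. Two examples delimit it. Under their abstract hypothesis on the velocity, uniqueness can fail for unbounded predator densities. In dimension $n\ge2$, the semigroup is not uniformly continuous on bounded sets and has no narrowly continuous extension to measures.

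\medskip
\noindent\textit{Mathematics Subject Classification:} 35L65, 35M30, 35A02, 92D25
\end{abstract}

\section{Introduction}

We study the predator--prey model
\begin{equation}\label{eq:model}
\left\{\begin{array}{l}
\partial_t u+\dv\big(u\,v(w)\big)=(\alpha w-\beta)\,u\\
\partial_t w-\mu\,\Delta w=(\gamma-\delta u)\,w
\end{array}\right.
\end{equation}
introduced by Colombo and Rossi in~\cite{CR15}. The densities $u$ of predators and $w$ of prey depend on $t\in\R^+$ and $x\in\R^n$. The constants $\alpha,\delta$ measure the effect of predation on the two species, $\beta$ is a death rate and $\gamma$ a birth rate. Prey diffuse, while predators are transported by a velocity that depends nonlocally on $w$. The model case, for a maximal speed $\kappa$ and an averaging kernel $\eta$, is
\begin{equation}\label{eq:v}
v(w)=\kappa\,\frac{\nabla(w*\eta)}{\sqrt{1+|\nabla(w*\eta)|^2}}\,.
\end{equation}

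The main theorem of~\cite{CR15} provides a semigroup for nonnegative data $u_o\in L^1\cap L^\infty\cap BV$ and $w_o\in L^1\cap L^\infty$. Distances there are measured in $L^1\times L^1$, and this domain is not closed. Its closure consists of all populations with finite total mass. We prove that the problem is well posed on this closure, for every $n$.

The obstacle is the following. Along characteristics, $u$ is multiplied by $\exp(\alpha\int w\,dt)$. If $w_o$ is only integrable and $n\ge2$, then $\int w\,dt$ may be unbounded, and the product $uw$ is only known to be integrable. Moreover, no stability estimate can depend on the data through their $L^1$ norms alone, as Proposition~\ref{prop:nouc} shows.

\medskip

The theory of~\cite{CR15} was extended in~\cite{CR21} to general source terms and to controls, with both data in $L^1\cap L^\infty\cap BV$. A numerical scheme is analyzed in~\cite{RS}. Bounded domains are treated in~\cite{CR24} and~\cite{CRS}. The latter paper allows $(u_o,w_o)\in(L^1\cap BV)\times L^1$, but it requires the growth rates to be bounded pointwise in terms of $L^1$ norms, which excludes the source terms in~\eqref{eq:model}. We know of no earlier result for~\eqref{eq:model} with unbounded data.

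For nonlocal conservation and balance laws without a parabolic equation, characteristics give well posedness with no $BV$ bound~\cite{KPS}, and even for measures~\cite{CL}. Our auxiliary Theorem~\ref{thm:bdd} is in this spirit. For reaction--diffusion systems with control of the mass, the existence of weak solutions with rough data is studied in~\cite{LP,Pierre}.

\medskip

Most of our work concerns uniqueness. We write both equations in Lagrangian coordinates, as is done for fluids with rough density~\cite{DM}. We then integrate in time, a device that goes back to the Stefan problem~\cite{Duvaut} and is also used for systems without transport, see e.g.~\cite{GIM}. The exponential becomes a monotone absorption term, but the transport leaves a second order memory term, which cannot be estimated in $L^1$. We control it in an $L^2$ space with a singular weight built from $w_o$, by a relative entropy computation in the style of~\cite{MMP}. To come back to $L^1$ we subtract an elliptic corrector, whose time derivative is integrable because the absorption coefficient increases in time. A logarithm is lost in the last step and is absorbed as in Yudovich's argument~\cite{Yud}.

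\medskip

Section~\ref{sec:AR} states the well posedness theorems and the estimates on which they rest. Section~\ref{sec:CE} presents the counterexamples. The proofs are collected in Section~\ref{sec:TD}.

\section{Analytical Results}\label{sec:AR}

We write $\no{\cdot}_p$ for the norm of $L^p(\R^n)$, $Q_T=\left]0,T\right[\times\R^n$, and $H_t$ for the kernel of $e^{t\mu\Delta}$. A subscript $+$ denotes nonnegative functions. We use the cones
\[
\X^+=L^1_+\times L^1_+\,,\qquad \X^+_\infty=(L^1\cap L^\infty)_+\times(L^1\cap L^\infty)_+\,,
\]
with the norm $\no{(u,w)}_\X=\no u_1+\no w_1$, and the flat norm
\[
\no g_\flat=\sup\Big\{\int g\,\varphi\;:\;\no\varphi_\infty\le1,\ \no{\nabla\varphi}_\infty\le1\Big\}\le\no g_1\,.
\]

\begin{definition}\label{def:sol}
A solution to~\eqref{eq:model} on $[0,T]$ is a pair $(u,w)\in C^0([0,T];\X^+)$ such that $w(t)$ is in the domain of $v$ for all $t$, $uw\in L^1_{loc}(Q_T)$, and both equations hold in the sense of distributions on $Q_T$. Its initial datum is $(u_o,w_o)=(u,w)(0)$.
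\end{definition}

Our hypothesis on the velocity says that $v$ gains one derivative.
\begin{description}
\item[\VV] $v\colon L^1_+\to W^{1,\infty}(\R^n;\R^n)$, and for every $r>0$ there is $K_r$ such that, for all $w,w_1,w_2\in L^1_+$ of $L^1$ norm at most $r$,
\begin{align*}
\no{v(w_1)-v(w_2)}_\infty&\le K_r\no{w_1-w_2}_\flat\,,\\
\no{\nabla v(w_1)-\nabla v(w_2)}_\infty&\le K_r\no{w_1-w_2}_1\,,\\
\no{\nabla^2v(w)}_\infty&\le K_r\,(1+\no{\nabla w}_1)\qquad\text{if }w\in W^{1,1}.
\end{align*}
\end{description}
By Lemma~\ref{lem:v}, the velocity~\eqref{eq:v} satisfies \VV{} as soon as $\nabla\eta\in W^{1,\infty}$. The condition required in~\cite[Lemma~4.1]{CR15} is $\nabla\eta\in W^{1,\infty}\cap W^{2,1}$.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $\alpha,\beta,\gamma\ge0$, $\delta,\mu>0$, and let $v$ satisfy \VV. There is a map $\mathcal R\colon\R^+\times\X^+\to\X^+$ such that:
\begin{enumerate}[leftmargin=*]
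\item \textbf{Semigroup:} $\mathcal R_0=\mathrm{Id}$ and $\mathcal R_t\circ\mathcal R_s=\mathcal R_{t+s}$ for all $s,t\ge0$.
\item \textbf{Existence and uniqueness:} for all $(u_o,w_o)\in\X^+$ and $T>0$, the map $t\mapsto\mathcal R_t(u_o,w_o)$ is the only solution to~\eqref{eq:model} on $[0,T]$ with datum $(u_o,w_o)$.
\item \textbf{Continuity in the initial datum:} if $(u_o^k,w_o^k)\to(u_o,w_o)$ in $\X^+$, then $\mathcal R_t(u_o^k,w_o^k)\to\mathcal R_t(u_o,w_o)$ in $\X^+$, uniformly for $t$ in bounded sets.
\item \textbf{Growth estimates:} $(u,w)(t)=\mathcal R_t(u_o,w_o)$ satisfies $0\le w(t)\le e^{\gamma t}H_t*w_o$ and
\begin{equation}\label{eq:mass}
\delta\no{u(t)}_1+\alpha\no{w(t)}_1\le\delta\,e^{-\beta t}\no{u_o}_1+\alpha\,e^{\gamma t}\no{w_o}_1\,.
\end{equation}
\item \textbf{Propagation speed:} if $\spt u_o\subseteq B(0,r_o)$, then $\spt u(t)\subseteq B\big(0,r_o+\int_0^t\no{v(w(s))}_\infty ds\big)$. For~\eqref{eq:v}, this radius is at most $r_o+\kappa t$.
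\end{enumerate}
\end{theorem}

\noindent Equality holds in~\eqref{eq:mass} when one of the species is absent. The corresponding bound on $\no{u(t)}_1$ in~\cite{CR15} depends on $\no{w_o}_\infty$ and is doubly exponential in $t$.

The abstract hypothesis of~\cite{CR15} is not the same as \VV. It reads:
\begin{description}
\item[\vv] $v\colon L^1\cap L^\infty\to(C^2\cap W^{1,\infty})(\R^n;\R^n)$ and, for a constant $K$ and an increasing function $C$,
\begin{gather*}
\no{v(w)}_\infty\le K\no w_1,\quad\no{\nabla v(w)}_\infty\le K\no w_\infty,\quad\no{v(w_1)-v(w_2)}_\infty\le K\no{w_1-w_2}_1,\\
\no{\nabla(\dv v(w))}_1\le C(\no w_1)\no w_1,\quad\no{\dv(v(w_1)-v(w_2))}_1\le C(\no{w_2}_\infty)\no{w_1-w_2}_1.
\end{gather*}
\end{description}
A change of hypothesis cannot be avoided: by Proposition~\ref{prop:nonuniq}, Theorem~\ref{thm:main} is false under \vv. For bounded data, on the other hand, the following consequence of either \vv{} or \VV{} is enough.
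\begin{description}
\item[\vo] $v\colon(L^1\cap L^\infty)_+\to W^{1,\infty}(\R^n;\R^n)$ and, on each bounded subset of $(L^1\cap L^\infty)_+$, $v$ is bounded in $W^{1,\infty}$ and Lipschitz continuous from $L^1$ to $L^\infty$.
\end{description}

\begin{theorem}\label{thm:bdd}
Let $\alpha,\beta,\gamma,\delta\ge0$, $\mu>0$, and let $v$ satisfy \vo. Every datum in $\X^+_\infty$ has a unique solution on every $[0,T]$, with values in $\X^+_\infty$. For data bounded by $r$ in $L^1\cap L^\infty$ and for $t\le T$,
\begin{equation}\label{eq:lip}
\no{(u_1-u_2)(t)}_\flat+\no{(w_1-w_2)(t)}_1\le\mathcal L(T,r)\,\no{(u_{1,o},w_{1,o})-(u_{2,o},w_{2,o})}_\X\,.
\end{equation}
Suppose also that $w\mapsto\dv v(w)$ is continuous from $L^1$ to $L^1_{loc}$ on bounded subsets of $(L^1\cap L^\infty)_+$, as is the case under \vv. Then, on such data, the solution depends continuously on the datum in the norm of $\X$.
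\end{theorem}

\noindent Under \vv{} and for $u_o\in BV$, uniqueness identifies these solutions with those of~\cite{CR15}, so that the $L^1$ Lipschitz estimate proved there applies to them.

Both theorems use the next two propositions, one for each equation. We set $\bar w(t)=e^{\gamma t}H_t*w_o$.

\begin{proposition}\label{prop:para}
Let $(u,w)\in C^0([0,T];\X^+)$, with $uw\in L^1_{loc}(Q_T)$, satisfy the second equation in~\eqref{eq:model}. Then, with $C$ depending only on $n,\mu,\gamma,T$ and on a bound for $\no{w_o}_1$:
\begin{enumerate}[leftmargin=*]
\item \textbf{Basic bounds:} $\no{\delta uw}_{L^1(Q_T)}\le C$, $\ 0\le w\le\bar w$, and $\no{\nabla w}_{L^1(Q_t)}\le C\sqrt t$.
\item \textbf{No instantaneous predation:} for every interval $I\subseteq[0,T]$ and every $\vartheta>0$,
\[
\int_Ie^{-\gamma t}\no{\delta uw}_1dt\le\no{(w_o-\vartheta)^+}_1+\delta\,\vartheta\,|I|\sup_t\no{u(t)}_1\,.
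\]
\item \textbf{Gradient estimate:} if $w_o\ne0$, then $\Phi(t)=\int|\nabla w|^2/\bar w\,dx$ satisfies $\Phi(t)\le\Phi_0(t)+C/t$, where $\no{\Phi_0}_{L^1(0,T)}\le C$.
\item \textbf{Regularity in time:} $\no{w(t)-w(s)}_\flat\le\int_s^t\big(\mu\no{\nabla w}_1+\gamma\no w_1+\no{\delta uw}_1\big)d\tau$ for $s\le t$.
\end{enumerate}
\end{proposition}

Let $c$ be a continuous vector field with $\no{c(t)}_{W^{1,\infty}}\le L$ on $[0,T]$. Its flow $X$ solves $\partial_tX=c(t,X)$, $X(0,y)=y$. We write $\hat g(t,y)=g(t,X(t,y))$ and
\begin{equation}\label{eq:coef}
\begin{gathered}
\rho=e^{\beta t}\det\nabla X,\qquad A=\mu\,\rho\,(\nabla X)^{-1}(\nabla X)^{-\top},\qquad b=\rho\,(\nabla X)^{-1}\hat c,\\
W(t,y)=\int_0^t\hat w(s,y)\,ds,\qquad M=u_o\,e^{\alpha W}.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:hyp}
With the above notation:
\begin{enumerate}[leftmargin=*]
\item \textbf{Predators:} if $(u,w)\in C^0([0,T];\X^+)$, $uw\in L^1(Q_T)$ and $\partial_tu+\dv(uc)=(\alpha w-\beta)u$, then $\rho\,\hat u=M$. Conversely, if $u_o\in L^1_+$ and $w\in C^0([0,T];L^1_+)$ is bounded, this formula defines a solution $u\in C^0([0,T];L^1_+)$.
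\item \textbf{Prey:} if, moreover, the second equation in~\eqref{eq:model} holds, then
\begin{equation}\label{eq:lag}
\partial_t(\rho\,\hat w)-\dv(A\nabla\hat w+b\,\hat w)=(\beta+\gamma)\,\rho\,\hat w-\delta\,M\hat w\,.
\end{equation}
\item \textbf{Stability:} let $c^k\to c$ uniformly, with the same bound $L$, and let $\dv c^k\to\dv c$ in $L^1_{loc}$. If $M^k\to M$ in $C^0([0,T];L^1)$, then $(M^k/\rho^k)\circ(X^k)^{-1}\to(M/\rho)\circ X^{-1}$ in $C^0([0,T];L^1)$.
\end{enumerate}
\end{proposition}

\section{Counterexamples}\label{sec:CE}

\subsection{Two Solutions with the Same Datum}

When $u_o$ is unbounded, a very small displacement of the predators can have a much larger effect on the prey. Condition \vv{} allows this effect to feed back on itself.

\begin{proposition}\label{prop:nonuniq}
Let $n=2$, $\alpha=\beta=\gamma=0$ and $\delta=\mu=1$. There exist a map $v$ satisfying \vv, a time $T>0$ and data $u_o\in L^1_+$, $w_o\in(L^1\cap L^\infty)_+$ for which~\eqref{eq:model} has two distinct solutions on $[0,T]$.
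\end{proposition}

\subsection{Few Predators Exterminate the Prey}

\begin{proposition}\label{prop:nouc}
Under the assumptions of Theorem~\ref{thm:main}, let $n\ge2$. There are data $(u_o^k,w_o^k)\in\X^+_\infty$, with $\no{u_o^k}_1\to0$, $\no{w_o^k}_1=1$ and supports shrinking to the origin, whose solutions satisfy $\no{w^k(t)}_1\to0$ for every $t>0$.
\end{proposition}

\noindent The datum $(0,w_o^k)$ gives instead a prey population of mass $e^{\gamma t}$. Hence, for $t>0$, $\mathcal R_t$ is not uniformly continuous on bounded subsets of $\X^+$. The two sequences of data have the same narrow limit, so $\mathcal R_t$ has no narrowly continuous extension to nonnegative measures either. We do not consider measure data for $n=1$.

The assumption $\delta>0$ is also needed when $n\ge2$ and $\alpha>0$. Indeed, let $\delta=0$ and $v=0$, so that $w=\bar w$ and $u=u_oe^{\alpha W-\beta t}$. The kernel $\int_0^1H_s\,ds$ is unbounded, hence $W(1)\notin L^\infty$ for some $w_o\in L^1_+$. Choose $u_o\in L^1_+$ with $u_oe^{\alpha W(1)}\notin L^1$. Since $W(1)-W(t)$ is bounded for $t>0$, $u(t)$ is integrable at no positive time.

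\section{Technical Details}\label{sec:TD}

\subsection{Proofs Related to the Parabolic Equation}

We recall three classical facts. If $R\in C^0([0,T];L^1)$ solves $\partial_tR-\mu\Delta R=g\in L^1(Q_T)$, then for $\vartheta\ge0$
\begin{align}
R(t)&=H_t*R(0)+\int_0^tH_{t-s}*g(s)\,ds,\label{eq:duh}\\
\no{\nabla R}_{L^1(Q_t)}&\le C\sqrt t\,\big(\no{R(0)}_1+\no g_{L^1(Q_t)}\big),\label{eq:grad}\\
\no{(R(t)-\vartheta)^+}_1&\le\no{(R(0)-\vartheta)^+}_1+\int_0^t\!\!\int_{\{R>\vartheta\}}g\,.\label{eq:kato}
\end{align}
The last one is Kato's inequality~\cite{Kato}. It follows by mollifying in $x$ and applying smooth convex approximations of $(\cdot-\vartheta)^+$.

\begin{proofof}{Proposition~\ref{prop:para}}
The function $\tilde w=e^{-\gamma t}w$ solves $\partial_t\tilde w-\mu\Delta\tilde w=-\delta u\tilde w\le0$. Testing with cutoffs that tend to $1$ gives $\no{\delta u\tilde w}_{L^1(Q_T)}\le\no{w_o}_1$. Then~\eqref{eq:duh} and~\eqref{eq:grad} give point~1, and point~4 follows from the weak formulation. By~\eqref{eq:kato}, the integral of $\delta u\tilde w$ over $\{\tilde w>\vartheta\}$ is at most $\no{(w_o-\vartheta)^+}_1$. Elsewhere $u\tilde w\le\vartheta u$, and point~2 follows.

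For point~3, let $w^\eps=H_\eps*w$, $\bar w^\eps=H_\eps*\bar w$ and $q^\eps=w^\eps/\bar w^\eps\in[0,1]$. Then
\[
(\partial_t-\mu\Delta-\gamma)\frac{(w^\eps)^2}{\bar w^\eps}=-2\mu\,\bar w^\eps|\nabla q^\eps|^2-2q^\eps\,H_\eps*(\delta uw)\,.
\]
Integration gives $\iint_{Q_T}\bar w^\eps|\nabla q^\eps|^2\le C$. By Fatou's lemma, the same bound holds for $\bar w|\nabla q|^2$, where $q=w/\bar w$. Finally,
\[
\frac{|\nabla w|^2}{\bar w}\le2\bar w|\nabla q|^2+2\frac{|\nabla\bar w|^2}{\bar w},\qquad\frac{|\nabla\bar w|^2}{\bar w}\le e^{\gamma t}\,\frac{|\nabla H_t|^2}{H_t}*w_o
\]
by the Cauchy--Schwarz inequality, and $\int|\nabla H_t|^2/H_t=n/(2\mu t)$.
\end{proofof}

\subsection{Proofs Related to the Hyperbolic Equation}

The maps $X(t)$ are uniformly bi-Lipschitz, and $\det\nabla X=\exp\int_0^t\widehat{\dv c}\,ds$ almost everywhere. Approximation by compactly supported continuous functions gives the following fact.
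\begin{itemize}
\item[(C)] If uniformly bi-Lipschitz bijections $\Psi_k$ converge uniformly to $\Psi$, and $g_k\to g$ in $L^1$, then $g_k\circ\Psi_k\to g\circ\Psi$ in $L^1$. The same holds in $L^1_{loc}$.
\end{itemize}

\begin{proofof}{Proposition~\ref{prop:hyp}}
Since $u,uc,w,uw$ and, in point~2, $\nabla w$ are integrable, Lipschitz test functions with compact support are admissible. Take $\varphi$ with $\hat\varphi=e^{\beta t}\psi$, where $\psi\in C_c^\infty(Q_T)$, and change variables. The first equation becomes $\partial_t(\rho\hat u)=\alpha\,\hat w\,\rho\hat u$. For a.e.~$y$ this is a linear ordinary differential equation with an integrable coefficient, so $\rho\hat u=M$. The computation can be reversed, and continuity in time follows from~(C). The same substitution in $\partial_tw+\dv(cw)=\dv(\mu\nabla w+cw)+(\gamma-\delta u)w$ gives~\eqref{eq:lag}.

In point~3, $X^k\to X$ uniformly. By~(C) and the formula for the Jacobian, $\sup_t|\rho^k-\rho|\to0$ in $L^1_{loc}$. The $\rho^k$ are uniformly bounded above and away from zero, so $M^k/\rho^k\to M/\rho$ in $C^0([0,T];L^1)$. A further application of~(C) concludes.
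\end{proofof}

From now on, $[g]$ stands for the difference $g_1-g_2$, and $\lesssim$ for an inequality up to a constant.

\begin{proofof}{Theorem~\ref{thm:bdd}}
Constants depend on $T$ and $r$. Let $\mathcal S$ be the closed set of those $w\in C^0([0,T];L^1)$ with $0\le w\le\bar w$ and $\no{\nabla w(t)}_\infty\le Bt^{-1/2}$. Given $w\in\mathcal S$, put $c=v(w)$ and define $u$ by $\rho\hat u=M$. Then $u$ is bounded in $L^1\cap L^\infty$, independently of $B$. Let $w^\sharp$ solve the linear equation $\partial_tw^\sharp-\mu\Delta w^\sharp=(\gamma-\delta u)w^\sharp$ with datum $w_o$. By the maximum principle and~\eqref{eq:duh}, $w^\sharp\in\mathcal S$ if $B$ is large enough. By Propositions~\ref{prop:para} and~\ref{prop:hyp} and the same bounds, the solutions to~\eqref{eq:model} correspond exactly to the fixed points of $w\mapsto w^\sharp$ in $\mathcal S$.

Consider two such triples $(w_i,u_i,w_i^\sharp)$, possibly with different data, and let $d(t)=\int_0^t\no{[w]}_1ds$. Gronwall's lemma gives $\no{[X](t)}_\infty\lesssim d(t)$. Moreover,
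\[
|[W](t)|\le\int_0^t\Big(|[w]|\circ X_1+Bs^{-1/2}\no{[X]}_\infty\Big)\,ds\,.
\]
Since the $W_i$ are bounded and $u_{2,o}\in L^1\cap L^\infty$, we get $\no{[M](t)}_1\lesssim\no{[u_o]}_1+d(t)$. Hence
\[
\no{[u](t)}_\flat\le\no{[M]}_1+\no{M_2}_1\no{[X]}_\infty\lesssim\no{[u_o]}_1+d(t)\,.
\]
By duality, $\|H_{t-s}*(w_2^\sharp[u])(s)\|_1\lesssim\big(s^{-1/2}+(t-s)^{-1/2}\big)\no{[u](s)}_\flat$. Now apply~\eqref{eq:duh} to $[w^\sharp]$, whose source is $(\gamma-\delta u_1)[w^\sharp]-\delta w_2^\sharp[u]$. Gronwall's lemma yields
\[
\|[w^\sharp](t)\|_1\lesssim\no{[u_o]}_1+\no{[w_o]}_1+\int_0^t\no{[w]}_1ds\,.
\]
So an iterate of $w\mapsto w^\sharp$ is a contraction, and the fixed points satisfy~\eqref{eq:lip}. The last assertion follows from the bound on $[M]$ and point~3 of Proposition~\ref{prop:hyp}.
\end{proofof}

\subsection{Proof of Theorem~\ref{thm:main}: Existence and Continuity}

Every solution satisfies $w\le\bar w$ by Proposition~\ref{prop:para}, and point~5 of the theorem by Proposition~\ref{prop:hyp}. Integrating the two equations, we see that $m=\delta\no u_1+\alpha\no w_1$ satisfies
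\[
m'+\beta m=\alpha(\beta+\gamma)\no w_1\le\alpha(\beta+\gamma)\,e^{\gamma t}\no{w_o}_1\,,
\]
which gives~\eqref{eq:mass}.

\begin{lemma}\label{lem:comp}
Let $(u^k,w^k)$ be solutions on $[0,T]$ whose data converge in $\X^+$. Then a subsequence converges in $C^0([0,T];\X^+)$ to a solution.
\end{lemma}

\noindent This lemma and Theorem~\ref{thm:bdd}, applied to truncated data, give existence. Once uniqueness is proved, the semigroup property follows, and the lemma also gives point~3.

\begin{proofof}{Lemma~\ref{lem:comp}}
\emph{Prey.} The norms $\no{u^k(t)}_1$ are bounded by~\eqref{eq:mass}, and $\sup_k\|(w_o^k-\vartheta)^+\|_1\to0$ as $\vartheta\to\infty$. By point~2 of Proposition~\ref{prop:para}, there is a function $\varpi$ with $\varpi(0+)=0$ such that
\begin{equation}\label{eq:equi}
\int_I\|\delta u^kw^k\|_1\,dt\le\varpi(|I|)\qquad\text{for all $k$ and all intervals }I\,.
\end{equation}
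Thus $\tilde w^k=e^{-\gamma t}w^k$ satisfies $\|\tilde w^k(t+s)-H_s*\tilde w^k(t)\|_1\le\varpi(s)$. Fix $s>0$. The functions $H_s*\tilde w^k(t)$ are bounded in $W^{1,1}$, and they are tight because $\tilde w^k(t)\le H_t*w^k_o$. So they form a relatively compact subset of $L^1$, as do the functions $H_t*w_o^k$, $t\le s$. Since $s$ is arbitrary, the set of all $\tilde w^k(t)$ is relatively compact, and then the $\tilde w^k$ are equicontinuous in time.

Along a subsequence, $w^k\to w$ in $C^0([0,T];L^1)$. By \VV, $v(w^k)\to c=v(w)$ in $C^0([0,T];W^{1,\infty})$. By~(C), $\hat w^k\to\hat w$ and $W^k\to W$ in $C^0([0,T];L^1)$. Hence $M^k\hat w^k\to M\hat w$ locally in measure.

\emph{Predators.} We show that this convergence holds in $L^1(Q_T)$. We have $|X^k(t,y)-y|\le Lt$ and
\begin{equation}\label{eq:shift}
H_t(y+\xi)\le2^{n/2}e^{|\xi|^2/(4\mu t)}H_{2t}(y)\,.
\end{equation}
Therefore $W^k\le Cg^k$, where $g^k=\int_0^\infty e^{-s}H_{2s}*w_o^k\,ds$ solves $g^k-2\mu\Delta g^k=w_o^k$. For $\lambda>0$ let $\psi=\min\{g^k/\lambda,1\}$. Testing the equation for $g^k$ with $\psi$ gives $\no\psi_{H^1}^2\le C/\lambda$.

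Fix $\tau>0$. By points~1 and~3 of Proposition~\ref{prop:para}, $\hat w^k$ is bounded in $L^\infty(\tau,T;L^1\cap L^\infty)$ and in $L^2(\tau,T;H^1)$. Testing~\eqref{eq:lag} with $\psi$ on $[\tau,T]$, we obtain
\[
\delta\int_\tau^T\!\!\int_{\{g^k\ge\lambda\}}M^k\hat w^k\le C_\tau\no\psi_{H^1}\le C_\tau\,\lambda^{-1/2}.
\]
On $[\tau,T]\times\{g^k<\lambda\}$ we have $M^k\hat w^k\le C_{\tau,\lambda}\,u_o^k$, and on $[0,\tau]$ we use~\eqref{eq:equi}. So the sequence $M^k\hat w^k$ is uniformly integrable and tight. By Vitali's theorem it converges in $L^1(Q_T)$.

It follows that $M^k=u_o^k+\alpha\int_0^tM^k\hat w^k\,ds$ converges to $M$ in $C^0([0,T];L^1)$. By Proposition~\ref{prop:hyp}, $u^k\to u=(M/\rho)\circ X^{-1}$ in the same space. By~(C), $u^kw^k\to uw$ in $L^1(Q_T)$, and we may pass to the limit in both equations.
\end{proofof}

\subsection{Proof of Theorem~\ref{thm:main}: Uniqueness}

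Let $(u_1,w_1)$ and $(u_2,w_2)$ be solutions with the same datum. It suffices to show that $w_1=w_2$ for short times. Indeed, $u_1=u_2$ then follows from Proposition~\ref{prop:hyp}, and the argument can be restarted from the last time up to which the solutions agree. We may assume $w_o\ne0$, since otherwise $w_1=w_2=0$.

Below, $T\in\left]0,T_o\right]$, where $T_o\le1$ is decreased finitely many times. Constants may depend on the two solutions, \emph{but not on $T$, nor on the parameters $k$ and $\lambda$ introduced later}. Each solution has its own velocity $c_i=v(w_i)$, flow $X_i$ and coefficients~\eqref{eq:coef}, and $\hat w_i=w_i\circ X_i$. Define the bounded functions
\[
e(t)=\frac1t\int_0^t\no{[w]}_1ds\,,\qquad f(t)=\sup_{0<\tau\le t}\frac1\tau\int_0^\tau\no{[w]}_\flat ds\,.
\]

\claim1 There is $\zeta\in L^1(0,T_o)$ such that, uniformly in $y$,
\begin{gather}
\begin{gathered}
|\nabla X_i-I|+|\rho_i-1|+|A_i-\mu I|\lesssim t,\\
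|\partial_t\rho_i|+|\partial_tA_i|+|b_i|+|\dv b_i|\lesssim1,\qquad|\partial_tb_i|\le\zeta(t),
\end{gathered}\label{eq:c1}\\
|[X]|\lesssim t\,f(t),\qquad|[\nabla X]|+|[\rho]|+|[A]|\lesssim t\,e(t),\qquad|[b]|\lesssim t\,e(t)+\no{[w](t)}_\flat.\label{eq:c2}
\end{gather}

\pclaim1 The bounds~\eqref{eq:c1} come from the equation $\partial_t\nabla X_i=(\nabla c_i\circ X_i)\nabla X_i$ and from Piola's identity $\dv b_i=\rho_i\,(\dv c_i)\circ X_i$. For $\partial_tb_i$ we also use the first inequality in \VV{} and point~4 of Proposition~\ref{prop:para}.

Gronwall's lemma gives $|[X](t)|\lesssim\int_0^t\no{[w]}_\flat ds$, which is at most $t\min\{e(t),f(t)\}$. By \VV{} and Gronwall's lemma again,
\[
|[\nabla X](t)|\lesssim\int_0^t\Big(\no{[w]}_1+(1+\no{\nabla w_2}_1)\no{[X]}_\infty\Big)\,ds\lesssim t\,e(t)\,.
\]
The other bounds in~\eqref{eq:c2} follow from~\eqref{eq:coef}.

\claim2 There are a constant $\nu\in\left]0,1\right]$ and, for each $T$, a positive function $h\in W^{2,1}(\R^n)$ such that
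\begin{gather}
\int h\lesssim1,\qquad\int\frac{|\nabla h|^2}h\lesssim\frac1T,\qquad-\Delta h\ge\nu\,\frac{|\nabla h|^2}h-\frac CT\,h,\label{eq:h1}\\
\bar w(t,X_i(t,y))\lesssim(T/t)^{3/2}\,h(y)\qquad\text{for }0<t\le T.\label{eq:h2}
\end{gather}

\pclaim2 Let $\sigma=\max\{n-3,0\}$ and $K(x)=|x|^{-\sigma}\exp(-\sqrt{1+|x|^2})$. Then $K\in W^{2,1}$. Since $\sigma(n-2-\sigma)=\sigma$, a direct computation gives
\[
\frac{|\nabla K|^2}K\le\Big(\frac{2\sigma^2}{|x|^2}+2\Big)K,\qquad-\Delta K\ge\Big(\frac\sigma{|x|^2}-2\sigma-1\Big)K\,.
\]
So $K$ satisfies~\eqref{eq:h1} with $T=1$ and $\nu=1/(2\sigma+1)$. Put $K_T(x)=T^{-n/2}K(x/\sqrt T)$ and $h=K_T*w_o$. By the Cauchy--Schwarz inequality, $|\nabla h|^2/h\le(|\nabla K_T|^2/K_T)*w_o$, and~\eqref{eq:h1} follows.

For $s\le1$ we have $H_{2s}(x)\lesssim s^{-n/2}(\sqrt s/|x|)^\sigma e^{-|x|^2/(16\mu)}\lesssim s^{-3/2}K(x)$. By scaling, $H_{2t}\lesssim(T/t)^{3/2}K_T$ for $t\le T$. Now~\eqref{eq:shift} gives~\eqref{eq:h2}.

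\medskip

Let $\mathcal H=L^2(\R^n,dy/h)$, with scalar product $\sca\cdot\cdot$ and norm $\no\cdot_h$. By~\eqref{eq:h1}, $\no\cdot_1\lesssim\no\cdot_h$. The space $\mathcal V=\{Y\in W^{1,1}:Y,\nabla Y\in\mathcal H\}$ is a Hilbert space. It is stable under taking positive parts, and it contains $h\psi$ for all $\psi\in C_c^\infty$. By~\eqref{eq:h2} and Proposition~\ref{prop:para},
\begin{equation}\label{eq:wh}
\no{\hat w_i(t)}_h\lesssim(T/t)^{3/4},\qquad\no{\nabla\hat w_i(t)}_h\lesssim(T/t)^{3/4}\,\omega(t),
\end{equation}
where $\omega=\sqrt{\Phi_1}+\sqrt{\Phi_2}+t^{-1/2}$. Here $\Phi_i$ is the function $\Phi$ associated with $w_i$, so $\omega$ is integrable and does not depend on $T$.

\claim3 Let $Z\in W^{1,1}\cap\mathcal H$ solve $-\mu\Delta Z+g=\dv G+F$, where $G,F\in\mathcal H$, $g\in L^1$ and $gZ\ge0$. Then $Z\in\mathcal V$ and
\begin{equation}\label{eq:static}
\frac{\mu\nu}4\no{\nabla Z}_h^2\le C\no G_h^2+\frac CT\no Z_h^2+\sca FZ\,.
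\end{equation}

\pclaim3 Convolve $Z,g,G,F$ and $h$ with the same nonnegative mollifier, and denote the results by a subscript $\eps$. By the Cauchy--Schwarz inequality, $h_\eps$ still satisfies~\eqref{eq:h1}, $\int Z_\eps^2/h_\eps\le\no Z_h^2$, and $\int|G_\eps|^2/h_\eps\le\no G_h^2$.

Let $\Pi_\vartheta$ be the truncation at the levels $\pm\vartheta$, and $q=\Pi_\vartheta(Z_\eps/h_\eps)$. Test the mollified equation with $q$. There are no terms at infinity, because $q$ is bounded and $\nabla Z_\eps,\nabla h_\eps,G_\eps\in L^1$. Since $\nabla Z_\eps\cdot\nabla q=h_\eps|\nabla q|^2+\frac12\nabla h_\eps\cdot\nabla(q^2)$, we get
\[
\mu\int h_\eps|\nabla q|^2-\frac\mu2\int q^2\Delta h_\eps=-\int G_\eps\cdot\nabla q+\int(F_\eps-g_\eps)\,q\,.
\]
Use~\eqref{eq:h1}, Young's inequality and $|\nabla(h_\eps q)|^2/h_\eps\le2h_\eps|\nabla q|^2+2q^2|\nabla h_\eps|^2/h_\eps$ to obtain
\[
\frac{\mu\nu}4\int_{\{|Z_\eps|<\vartheta h_\eps\}}\frac{|\nabla Z_\eps|^2}{h_\eps}\le C\no G_h^2+\frac CT\no Z_h^2+\int(F_\eps-g_\eps)\,q\,.
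\]
As $\eps\to0$, the last integral tends to $\int(F-g)\,\Pi_\vartheta(Z/h)\le\int F\,\Pi_\vartheta(Z/h)$. Apply Fatou's lemma on the left and then let $\vartheta\to\infty$.

\medskip

We now integrate in time. Set
\[
z=\hat w_1-\hat w_2,\qquad Z=W_1-W_2,\qquad V=\delta\,u_o\int_0^1e^{\alpha(\theta W_1+(1-\theta)W_2)}\,d\theta\,.
\]
Then $\partial_tZ=z$, the function $VZ=\delta\int_0^t[M\hat w]\,ds$ belongs to $L^\infty(0,T;L^1)$, and
\begin{equation}\label{eq:Vmon}
V\ge0,\qquad0\le\partial_tV\le\alpha\max\{\hat w_1,\hat w_2\}\,V\,.
\end{equation}
Integrate~\eqref{eq:lag} over $[0,t]$ for $i=1,2$ and subtract. For every $t$,
\begin{equation}\label{eq:Z1}
-\mu\Delta Z+VZ=\dv G_*+F_*\,,
\end{equation}
where
\[
G_*=\int_0^t\big[(A-\mu I)\nabla\hat w+b\,\hat w\big]\,ds,\qquad F_*=-[\rho\,\hat w]+(\beta+\gamma)\int_0^t[\rho\,\hat w]\,ds\,.
\]
Integration by parts in time gives $G_*=(A_1-\mu I)\nabla Z+b_1Z+G$ and $F_*=-\rho_1z+F$, with
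\begin{align*}
G&=\int_0^t\Big([A]\nabla\hat w_2+[b]\,\hat w_2-\partial_sA_1\nabla Z-Z\,\partial_sb_1\Big)\,ds,\\
F&=-[\rho]\,\hat w_2+(\beta+\gamma)\Big(\rho_1Z+\int_0^t\big([\rho]\,\hat w_2-Z\,\partial_s\rho_1\big)\,ds\Big).
\end{align*}
Thus~\eqref{eq:Z1} can also be written as
\begin{equation}\label{eq:Z2}
\rho_1\,\partial_tZ-\dv(A_1\nabla Z)+VZ=\dv G+F+\dv(b_1Z)\,.
\end{equation}
The difference between the two flows is measured by
\[
D=\int_0^T\Big(\no{[A]\nabla\hat w_2}_h+\no{[b]\,\hat w_2}_h+T^{-1/2}\no{[\rho]\,\hat w_2}_h\Big)\,dt\,.
\]
An integration by parts shows that $\int_0^T(T/t)^{3/4}\no{[w]}_\flat dt\le4\,Tf(T)$. Together with~\eqref{eq:c2} and~\eqref{eq:wh}, this gives
\begin{equation}\label{eq:D}
D\lesssim T\big(f(T)+\Omega(T)\big),\qquad\text{where}\quad\Omega(T)=\int_0^T\omega(t)\,e(t)\,dt\,.
\end{equation}

\claim4 Let $N=\sup_{t\le T}\no{Z(t)}_h+\no{\nabla Z}_{L^2(0,T;\mathcal H)}$ and $\Gamma=\int_0^T\no{\partial_tG}_hdt$. Then
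\[
N\lesssim\sqrt T\,D,\qquad\Gamma\lesssim D,\qquad\no{F+\dv(b_1Z)}_{L^1(Q_T)}\lesssim\sqrt T\,D\,.
\]

\pclaim4 We first check that $N$ is finite. By~\eqref{eq:c1} and~\eqref{eq:wh}, $Z\in W^{1,1}(0,T;\mathcal H)$, $G_*\in L^\infty(0,T;\mathcal H)$ and $F_*\in L^1(0,T;\mathcal H)$. Claim~3, applied to~\eqref{eq:Z1} with $g=VZ$, then shows that $\nabla Z\in L^2(0,T;\mathcal H)$.

The formulas for $G$ and $F$ now give
\begin{equation}\label{eq:GF}
\sup_{t\le T}\no{G(t)}_h\le\Gamma\lesssim N+D,\qquad\int_0^T\no F_hdt\lesssim TN+\sqrt T\,D\,.
\end{equation}
Insert $\no{G_*}_h\lesssim T\no{\nabla Z}_h+\no Z_h+\Gamma$ and $F_*=-\rho_1\partial_tZ+F$ in~\eqref{eq:static}. If $T_o$ is small,
\[
\frac12\frac d{dt}\sca{\rho_1Z}Z+\frac{\mu\nu}8\no{\nabla Z}_h^2\le C\,\Gamma^2+\frac CT\no Z_h^2+\no F_h\no Z_h\,.
\]
Since $Z(0)=0$, Gronwall's lemma on $[0,T]$ yields $N^2\lesssim T\Gamma^2+N\int_0^T\no F_hdt$. By~\eqref{eq:GF}, $N\lesssim\sqrt T\,(N+D)$. Hence $N\lesssim\sqrt T\,D$ for small $T_o$. The other two bounds follow from~\eqref{eq:GF} and from $\dv(b_1Z)=b_1\cdot\nabla Z+Z\,\dv b_1$.

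\medskip

Claim~4 controls $Z$, but we need to control $\partial_tZ$ in $L^1$. The next step replaces $\dv G$ in~\eqref{eq:Z2} by an integrable source. It is here that the monotonicity of $V$ in time is used.

\claim5 Let $k>0$ and $V_k=\min\{V,k\}$. There are $Y\in W^{1,1}(Q_T)$, with $Y(0)=0$, and $r\in L^1(Q_T)$ such that
\begin{equation}\label{eq:Y}
-\dv(A_1\nabla Y)+V_kY=\dv G-r,\qquad\no{\partial_tY}_{L^1(Q_T)}+\no r_{L^1(Q_T)}\lesssim\sqrt T\,\Gamma\,.
\end{equation}

\pclaim5 Consider on $\mathcal V$ the symmetric and coercive forms
\[
a_t(Y,\varphi)=\sca{A_1(t)\nabla Y}{\nabla\varphi}+\sca{(T^{-1}+V_k(t))\,Y}\varphi\,.
\]
They satisfy the weak maximum principle, as one sees by testing with negative parts. Define $Y(t),\Theta(t)\in\mathcal V$ by
\[
a_t(Y,\varphi)=-\sca{G(t)}{\nabla\varphi},\qquad a_t(\Theta,\varphi)=\int\varphi\,dy\qquad\text{for all }\varphi\in\mathcal V.
\]
Then $\Theta\ge0$. Taking $\varphi=Y$ and $\varphi=\Theta$ gives
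\begin{equation}\label{eq:aY}
a_t(Y,Y)\lesssim\no{G(t)}_h^2\le\Gamma^2,\qquad a_t(\Theta,\Theta)\lesssim T\,.
\end{equation}
In particular, $Y(t)\to0$ as $t\to0$. The choice $\varphi=h\psi$, $\psi\in C_c^\infty$, gives the equation in~\eqref{eq:Y} with
\[
r=\frac YT+(A_1\nabla Y+G)\cdot\frac{\nabla h}h\,.
\]
By~\eqref{eq:h1} and~\eqref{eq:aY}, $\no{r(t)}_1\lesssim\Gamma/\sqrt T$, as required.

By~\eqref{eq:Vmon}, $\dot V=\partial_tV_k$ is nonnegative, and it is bounded for $t\ge\tau>0$. Hence $Y$ and $\Theta$ are locally absolutely continuous on $\left]0,T\right]$ with values in $\mathcal V$, and their equations can be differentiated at a.e.~$t$. As in the Hellmann--Feynman formula, we find
\begin{align*}
\frac d{dt}a_t(Y,Y)&=-\sca{\dot VY}Y-\sca{\partial_tA_1\nabla Y}{\nabla Y}-2\sca{\partial_tG}{\nabla Y},\\
\frac d{dt}a_t(\Theta,\Theta)&=-\sca{\dot V\Theta}\Theta-\sca{\partial_tA_1\nabla\Theta}{\nabla\Theta}.
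\end{align*}
Integrate over $[\tau,T]$, use~\eqref{eq:aY} and let $\tau\to0$:
\begin{equation}\label{eq:HF}
\int_0^T\sca{\dot VY}Y\,dt\lesssim\Gamma^2,\qquad\int_0^T\sca{\dot V\Theta}\Theta\,dt\lesssim T\,.
\end{equation}

Split $\partial_tY=P+S$, where
\[
a_t(P,\varphi)=-\sca{\partial_tA_1\nabla Y+\partial_tG}{\nabla\varphi},\qquad a_t(S,\varphi)=-\sca{\dot VY}\varphi\,.
\]
The first part satisfies $\no P_1\lesssim\no P_h\lesssim\sqrt T\,(\Gamma+\no{\partial_tG}_h)$. For the second, the maximum principle gives $|S|\le\bar S$, where $a_t(\bar S,\varphi)=\sca{\dot V|Y|}\varphi$. By the symmetry of $a_t$,
\[
\no S_1\le\int\bar S\,dy=a_t(\Theta,\bar S)=\sca{\dot V|Y|}\Theta\,.
\]
By the Cauchy--Schwarz inequality and~\eqref{eq:HF}, $\no S_{L^1(Q_T)}\lesssim\sqrt T\,\Gamma$. The claim is proved.

\medskip

We return to Eulerian coordinates, writing $\check g(t)=g(t)\circ X_1(t)^{-1}$.

\claim6 For all $\lambda\in\left]0,1/2\right]$,
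\[
\int_0^T\no{\check z}_\flat dt\lesssim\sqrt T\,D,\qquad\int_0^T\no{H_{\lambda T}*\check z}_1dt\lesssim\sqrt T\,D\,\log\frac1\lambda\,.
\]

\pclaim6 Subtract~\eqref{eq:Y} from~\eqref{eq:Z2}. The function $R=Z-Y\in W^{1,1}(Q_T)$ vanishes at $t=0$ and solves
\[
\rho_1\partial_tR-\dv(A_1\nabla R)+V_kR=g_0:=F+\dv(b_1Z)+r-\rho_1\partial_tY-(V-V_k)Z\,.
\]
Since $VZ\in L^1(Q_T)$, the last term tends to $0$ in $L^1(Q_T)$ as $k\to\infty$. By Claims~4 and~5, $E=\no{g_0}_{L^1(Q_T)}$ therefore satisfies $\limsup_{k\to\infty}E\lesssim\sqrt T\,D$. In Eulerian coordinates the equation reads
\[
\partial_t\check R+c_1\cdot\nabla\check R-\mu\Delta\check R=g:=\frac{\check g_0-\check V_k\check R}{\check\rho_1}\,.
\]
Apply~\eqref{eq:kato} with $\vartheta=0$ to $\check R$ and to $-\check R$, and use $-\int c_1\cdot\nabla|\check R|=\int|\check R|\,\dv c_1$. This gives
\[
\|\check R(t)\|_1+\int_0^t\|\check V_k\check R/\check\rho_1\|_1\,ds\lesssim E+\int_0^t\|\check R\|_1\,ds\,.
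\]
By Gronwall's lemma, $\no g_{L^1(Q_T)}\lesssim E$. By~\eqref{eq:grad}, $\|\nabla\check R\|_{L^1(Q_T)}\lesssim\sqrt T\,(E+\|\nabla\check R\|_{L^1(Q_T)})$, so that $\|\nabla\check R\|_{L^1(Q_T)}\lesssim E$ for small $T_o$. Thus $\check R$ solves the heat equation with a source of norm $\lesssim E$ in $L^1(Q_T)$. From~\eqref{eq:duh} and $\no{\Delta H_s}_1\lesssim1/s$ we deduce
\[
\int_0^T\|H_{\lambda T}*\Delta\check R\|_1\,dt\lesssim E\int_0^T\frac{ds}{s+\lambda T}\lesssim E\log\frac1\lambda\,.
\]
Finally, $\check z=(\partial_tY)\circ X_1^{-1}+g+\mu\Delta\check R$ and $\|\Delta\check R\|_\flat\le\|\nabla\check R\|_1$. Both estimates follow on letting $k\to\infty$.

\medskip
\noindent\textbf{Conclusion.} We have $[w]=\check z+(w_2\circ\Psi-w_2)$, where $\Psi=X_2\circ X_1^{-1}$. For small $T_o$, $|\nabla\Psi-I|\le1/2$, so the convex combinations of $\Psi$ and the identity are uniformly bi-Lipschitz. Hence $\no{w_2\circ\Psi-w_2}_1\lesssim\no{[X]}_\infty\no{\nabla w_2}_1$. By~\eqref{eq:c2} and Proposition~\ref{prop:para}, the integral of this quantity over $[0,T]$ is $\lesssim T^{3/2}f(T)$. Claim~6 and~\eqref{eq:D} then give
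\[
\frac1T\int_0^T\no{[w]}_\flat dt\lesssim\sqrt T\,\big(f(T)+\Omega(T)\big)\,.
\]
The right hand side is nondecreasing in $T$, so it also bounds $f(T)$. For small $T_o$ we obtain $f(T)\lesssim\Omega(T)$, and hence $D\lesssim T\,\Omega(T)$.

Next,
\[
\int_0^T\no{[w]-H_{\lambda T}*[w]}_1dt\lesssim\sqrt{\lambda T}\,\no{\nabla[w]}_{L^1(Q_T)}\lesssim\sqrt\lambda\,T\,.
\]
Combining this with the second estimate of Claim~6, we find that for all $T\le T_o$ and $\lambda\le1/2$
\[
e(T)\le C\sqrt\lambda+C\log\frac1\lambda\int_0^T\omega(t)\,e(t)\,dt\,.
\]
By Gronwall's lemma, $e(T)\le C\,\lambda^{1/2-C\int_0^T\omega}$. For small $T$ the exponent is positive, and letting $\lambda\to0$ gives $e(T)=0$. This completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\subsection{Proofs Related to the Counterexamples}

\begin{proofof}{Proposition~\ref{prop:nonuniq}}
We solve the system with two prescribed velocities, and then construct a map $v$ that produces both. Throughout, $t\le T$ with $T$ small, and $\eps$ denotes small positive constants.

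\emph{The two solutions.} Let $w_o$ be the characteristic function of $B(0,1)$. Let $u_o(x)=|x|^{-2}\,|\log|x||^{-3}$ for $|x|<e^{-3}$, and $u_o=0$ elsewhere. For $r<e^{-3}$ we have $\int_{B(0,r)}u_o=\pi/\log^2r$ and $\partial_r\log u_o\le-1/r$. Fix a smooth $\chi\colon\R^+\to[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty[$, and put
\[
\Xi_p(x)=-x\,\chi(|x|/p)\quad\text{for }p\in\left]0,1\right],\qquad\Xi_0=0\,.
\]
Let $u_1=u_o$. Let $u_2(t)$ be the push forward of $u_o$ by the flow $X$ of the field $\Xi_{t^3}$. This flow is radial, and $e^{-t}|y|\le|X(t,y)|\le|y|$. Since $|\nabla(\dv\Xi_p)|\lesssim1/|x|$, we have $|\nabla\log\det\nabla X|\lesssim t/|y|$. Hence $u_2(t)$ is radially nonincreasing and $u_2\lesssim u_o$.

Let $w_i$ and $S_i$ solve $\partial_t\varphi=\Delta\varphi-u_i\varphi$, with data $w_o$ and $1$ respectively. They are obtained as monotone limits by truncating $u_i$, and take values in $[0,1]$. The $S_i$ are radially nondecreasing by Trotter's formula, since the heat semigroup and the multiplication by $e^{-su_i}$ both preserve nonnegative, radially nondecreasing functions. Moreover, $1-S_i\lesssim\int_0^t(H_s*u_o)(0)\,ds$, which tends to $0$ with $t$ because $u_o\log|x|\in L^1$. Thus $S_i\ge1/2$. On $\spt u_o$ we have $0\le S_2-w_2\le H_t*(1-w_o)\lesssim e^{-\eps/t}$.

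\emph{Their distance.} Differentiate $\int w_2(s)\,S_1(t-s)$ with respect to $s$, first for truncated potentials. With $g(s,x)=S_2(s,x)\,S_1(t-s,x)$, we get
\begin{align*}
\no{w_2(t)}_1-\no{w_1(t)}_1&=\int_0^t\!\!\int(u_1-u_2)(s)\,w_2(s)\,S_1(t-s)\,dx\,ds\\
&=\int_0^t\!\!\int u_o(y)\,\big(g(s,y)-g(s,X(s,y))\big)\,dy\,ds+O(e^{-\eps/t})\,.
\end{align*}
The last integrand is nonnegative. If $s\ge t/2$ and $|y|\le t^3/128$, then $|X(s,y)|\le e^{-t/4}|y|$. Therefore, with $\Sigma=\int_0^{t/2}S_1\,ds$, the last integral is at least
\begin{equation}\label{eq:low}
\frac12\int_{|y|\le t^3/128}u_o(y)\,\big(\Sigma(y)-\Sigma(e^{-t/4}y)\big)\,dy\,.
\end{equation}
The radial function $\Sigma$ satisfies $\Delta\Sigma=u_o\Sigma+S_1(t/2)-1\ge t\,u_o/4-1$. Integrating over $B(0,r)$ gives $\partial_r\Sigma\ge t/(16\,r\log^2r)$ for $r\le t^3$. So~\eqref{eq:low} is at least $\eps\,t^2/\log^4t$, and
\begin{equation}\label{eq:gap}
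\no{w_2(t)}_1-\no{w_1(t)}_1\ge t^{5/2}.
\end{equation}

\emph{The map $v$.} Choose $\psi\in C_c^\infty(\{|x|>1/2\})$ with $\int w_o\Delta\psi=1$, and let $\ell_i(t)=\int w_i(t)\,\psi$. Then $\ell_i'=\int w_i\Delta\psi\ge1/2$, and $|\ell_1(t)-\ell_2(t)|\lesssim e^{-\eps/t}$ by~\eqref{eq:duh}. It follows that, for $s,t\in[0,T]$,
\[
|t-s|\lesssim\no{w_2(t)-w_2(s)}_1,\qquad|t-s|\lesssim\no{w_2(t)-w_1(s)}_1+e^{-\eps/t}.
\]
The function $t\mapsto\no{w_1(t)}_1$ is Lipschitz continuous. So~\eqref{eq:gap} and the second inequality give $t^3\lesssim\no{w_2(t)-w_1(s)}_1$.

Define $p(w_2(t))=t^3$, $p(w_1(t))=0$, and $p(w)=0$ if $\no{w-w_o}_1\ge1$. We may assume $\no{w_i(t)-w_o}_1\le1/2$ on $[0,T]$. By the above inequalities, $p$ is well defined and Lipschitz continuous for the $L^1$ distance. Extend it to a Lipschitz map $p\colon L^1\to[0,1]$, and set $v(w)=\Xi_{p(w)}$. Then both pairs $(u_i,w_i)$ solve~\eqref{eq:model}.

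The norms $\no{\Xi_p}_{W^{1,\infty}}$, $\no{\partial_p\Xi_p}_\infty$, $\no{\nabla(\dv\Xi_p)}_1$ and $\no{\partial_p\dv\Xi_p}_1$ are bounded for $p\in\left]0,1\right]$. Also, $v(w)\ne0$ forces $\no w_1\ge2$ and $\no w_\infty\ge1/2$. Hence $v$ satisfies \vv.
\end{proofof}

\begin{proofof}{Proposition~\ref{prop:nouc}}
Let $\varphi_o$ be the radial solution to $\Delta\varphi_o=\mathbf 1_{B(0,1)}$ with $\varphi_o(0)=0$. It increases with $|x|$, equals $|x|^2/(2n)$ on $B(0,1)$, and is unbounded if $n=2$. For small $r>0$, let $a$ be the reciprocal of its value at $|x|=r^{-1/3}$, and let $\eps=(a\,r^{n-2})^{1/2}$. Then $a\le2n$, and $\eps\to0$ as $r\to0$, since $n\ge2$. Take
\[
u_o=\frac{2\mu a}{\delta\,\eps\,r^2}\,\mathbf 1_{B(0,2r)},\qquad w_o=\frac{\mathbf 1_{B(0,\eps r)}}{|B(0,\eps r)|}\,.
\]
Then $\no{u_o}_1\lesssim\eps$. On $[0,1]$ the velocity is bounded in $W^{1,\infty}$ by some $L\ge1$ independent of $r$. By Proposition~\ref{prop:hyp}, $\delta u\ge\mu a/(\eps r^2)$ on $B(0,r)$ for $t\le t_r=r/L$.

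The function $\varphi(x)=\eps+\min\{a\,\varphi_o(x/r),1\}$ satisfies $\mu\Delta\varphi\le\mu a\,r^{-2}\mathbf 1_{B(0,r)}\le\delta u\,\varphi$ for these times. So $e^{-\gamma t}\int w\varphi$ does not increase on $[0,t_r]$, and its initial value is at most $2\eps$. Now $\varphi\ge1$ for $|x|\ge r^{2/3}$, while $w(t_r)\lesssim t_r^{-n/2}$ everywhere. Hence $e^{-\gamma t_r}\no{w(t_r)}_1\le2\eps+C\,r^{n/6}$. Since $e^{-\gamma t}\no{w(t)}_1$ is nonincreasing, it remains to let $r\to0$.
\end{proofof}

\begin{lemma}\label{lem:v}
If $\nabla\eta\in W^{1,\infty}(\R^n;\R^n)$, then the map~\eqref{eq:v} satisfies \VV.
\end{lemma}

\begin{proofof}{Lemma~\ref{lem:v}}
Write $v(w)=\mathcal N(w*\nabla\eta)$, where $\mathcal N(\xi)=\kappa\,\xi/\sqrt{1+|\xi|^2}$ has bounded first and second derivatives. The linear map $w\mapsto w*\nabla\eta$ satisfies
\[
\no{w*\nabla\eta}_\infty\lesssim\no w_\flat,\qquad\no{\nabla(w*\nabla\eta)}_\infty\lesssim\no w_1,\qquad\no{\nabla^2(w*\nabla\eta)}_\infty\lesssim\no{\nabla w}_1,
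\]
with constants depending only on $n$ and $\no{\nabla\eta}_{W^{1,\infty}}$. The chain rule gives the three inequalities in \VV.
\end{proofof}

\end{document}
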